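\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title{Complex spinorial forms, left ideals, and Brinkmann four-manifolds}
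\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gil-Garc\'ia and Shahbazi that describes constrained parallel complex spinors, in every dimension and signature, by exterior forms. A form that solves their system generates a bundle of minimal left ideals. This is a spinor bundle, and the form itself is the required spinor. The same argument treats both parities of the dimension and both kinds of square, and it provides a converse in the Hermitian case. We also shorten the classification of the standard stationary quasi-supersymmetric solutions of Freedman's gauged supergravity, and show that all of them are the product $\R^{1,1}\times S^2$ in rotating coordinates.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this article is to give a short proof of the correspondence between constrained parallel complex spinors and exterior forms found by Gil-Garc\'ia and Shahbazi \cite[Thms.\ 1.1--1.4]{GS26}. Such correspondences originate in the use of spinor bilinears in supergravity \cite{Tod}. They were written in the language of the K\"ahler-Atiyah bundle in \cite{LBC}, and made into an equivalence for spinors of real type in \cite{CLS}.

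The proofs in \cite{CLS,GS26} recover the spinor as a square root of a form $\alpha$, inside a spinor bundle chosen in advance. One first describes the image of the squaring map, which in the complex case is done in the separate article \cite{GS25}. One then finds the cohomological obstruction to gluing local roots, twists the spinor bundle to remove it, and shows that a root of a solution is a solution. Our proof of the correspondence uses none of these four steps. It rests on the observation that the differential equation for $\alpha$, written as:
\[
\nabla\alpha-\alpha\fra^\dagger=\fra\alpha,
\]
is already the spinor equation. Its left-hand side is a spin-c connection on the left ideal generated by $\alpha$, applied to the section $\alpha$. This has three further benefits:
\begin{itemize}
\item The spin-c structure is produced by the proof and need not be assumed to exist.
\item The quadratic equation for $\alpha$ is needed at a single point only.
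\item The Hermitian equations, shown to be necessary in \cite{GS26}, become sufficient when the spin-c structure and its auxiliary connection are left free.
\end{itemize}

The ingredients are classical. Spinors are realized as minimal left ideals in \cite{Chevalley}, and spinor fields as ideals of exterior forms in \cite{Graf,BT}. Recovering a Dirac spinor at a point from its bilinears is known as the inversion theorem \cite{Crawford}. Our pairing on the ideal is that of the Gelfand-Naimark-Segal construction \cite{Segal}, without positivity. The passage from Clifford modules to spin-c structures is treated in \cite{Plymen,FT}, and adapting the auxiliary connection to a given spinor is a familiar device, see for instance \cite{Scorpan}. What we add is that the equation for $\alpha$ equips its ideal with exactly the required connection.

\subsection*{Outline and main results}

Section \ref{sec:prelim} fixes the notation, which we summarize here. Let $(M,g)$ be a connected, strongly oriented pseudo-Riemannian manifold of dimension $d$. Let $\cK$ be its complexified K\"ahler-Atiyah bundle, truncated if $d$ is odd, with the product written as juxtaposition. Set $N:=2^{\lfloor d/2\rfloor}$ and $\tr(x):=Nx^{(0)}$, where $x^{(0)}$ is the component of degree zero. Fix an admissible pairing of adjoint type $s$ and symmetry type $\sigma$. We treat two cases at once:
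\begin{itemize}
\item In the \emph{bilinear case}, $x^\dagger:=(\pi^{\frac{1-s}{2}}\circ\tau)(x)$, and $\cL$ is any Hermitian line bundle with a unitary connection.
\item In the \emph{Hermitian case}, $x^\dagger:=(\pi^{\frac{1-s}{2}}\circ\tau)(\bar x)$, $\sigma=1$, and $\cL$ is the trivial line bundle with the trivial connection.
\end{itemize}
We write $\nabla$ for the connections induced on $\cK$, $\cL$ and $\cK\otimes\cL$. Let $\fra\in\Omega^1(M,\cK)$ and $\frq\in\Gamma(\cK\otimes W)$, where $W$ is a vector bundle. A \emph{constrained parallel spinor} is a nowhere vanishing section $\eta$ of the spinor bundle of a strong spin-c structure, with auxiliary connection $A$, such that:
\begin{equation}\label{eq:spinor}
\nabla^{g,A}\eta=\fra\eta,\qquad \frq\eta=0.
\end{equation}
In the bilinear case we require the characteristic line bundle, with its connection $A$, to be $\cL$. The corresponding equations for $\alpha\in\Gamma(\cK\otimes\cL)$ are:
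\begin{gather}
\alpha\beta\alpha=\tr(\alpha\beta)\,\alpha,\label{eq:fierz}\\
\alpha^\dagger=\sigma\alpha,\label{eq:sym}\\
\nabla\alpha=\fra\alpha+\alpha\fra^\dagger,\qquad \frq\alpha=0.\label{eq:diff}
\end{gather}
Section \ref{sec:forms} proves the correspondence in the following form.

\begin{thm}\label{thm:main}
For a nowhere vanishing $\alpha\in\Gamma(\cK\otimes\cL)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\alpha$ is the square of a constrained parallel spinor.
\item[(b)] $\alpha$ satisfies \eqref{eq:sym} and \eqref{eq:diff}, and it satisfies \eqref{eq:fierz} for every $\beta\in\cK$.
\item[(c)] $\alpha$ satisfies \eqref{eq:sym} and \eqref{eq:diff}, and it satisfies \eqref{eq:fierz} at one point $m\in M$ for one $\beta\in\cK_m$ with $\tr(\alpha_m\beta)\neq0$.
\end{enumerate}
\end{thm}

This contains \cite[Thms.\ 1.1--1.4]{GS26}, see Remark \ref{rem:compare}. The expanded versions of those theorems, in \cite[Sections 4 and 5]{GS26}, prescribe the spinor bundle. They follow from Theorem \ref{thm:main} and the next supplement, in which $G:=\Z_2=\{\pm1\}$ in the bilinear case and $G:=\U(1)$ in the Hermitian case.

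\begin{thm}\label{thm:fixed}
Fix a spinor bundle $S$ as above, with its pairing and its connection $\nabla^{g,A}$. Let $\alpha$ be a nowhere vanishing solution of \eqref{eq:sym} and of \eqref{eq:fierz} for every $\beta$. After replacing $\alpha$ by $-\alpha$ if necessary in the Hermitian case, the following hold:
\begin{enumerate}
\item[(a)] The pointwise square roots of $\alpha$ in $S$ form a principal $G$-bundle. Hence $\alpha$ is the square of some $\eta\in\Gamma(S)$ if and only if the class of this bundle, the \emph{spinor class} in $H^1(M,\Z_2)$ or $H^2(M,\Z)$ respectively, vanishes. In that case $\eta$ is unique up to a $G$-valued function.
\item[(b)] In the bilinear case, \eqref{eq:diff} holds if and only if such an $\eta$ solves \eqref{eq:spinor}. In the Hermitian case, \eqref{eq:diff} holds if and only if $\eta$ solves \eqref{eq:spinor} for some choice of $A$.
\end{enumerate}
\end{thm}

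Section \ref{sec:brinkmann}, which is independent of the rest, concerns the four-dimensional application \cite[Thm.\ 1.6]{GS26}. We prove it in a sharper form.

\begin{thm}\label{thm:freedman}
In suitable global coordinates, a standard stationary quasi-supersymmetric solution of Freedman's gauged supergravity is $\R^2\times S^2$ with the metric:
\begin{equation}\label{eq:wave}
g=-(R^{-2}\varphi^2+c)\,\dd u\otimes\dd u+\dd u\odot(\dd v+*_h\dd\varphi)+h,
\end{equation}
where $h$ is round of radius $R$, $c\in\R$, and $\Delta_h\varphi=2R^{-2}\varphi$. Each metric \eqref{eq:wave} is isometric to the product $\R^{1,1}\times(S^2,h)$. It is therefore geodesically complete and globally hyperbolic.
\end{thm}

The product is the Pleba\'nski-Hacyan space-time \cite{PH}, identified as a supersymmetric solution of Freedman's theory in \cite{MO}. Gyratons on such products are studied in \cite{KZKP}, and a related rigidity statement for deformations by a wave profile is \cite[Prop.\ 7.1]{GST}. The isometry replaces the completeness and causality theorems for wave metrics that are invoked in \cite{GS26}. We do not revisit the other applications given there.

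Our conventions follow \cite{GS26}. One-forms square to $+g(\theta,\theta)$ in the Clifford algebra, $\theta\odot\vartheta=\theta\otimes\vartheta+\vartheta\otimes\theta$, and $\Delta_h$ is the non-negative Laplacian.

\section{Complex spinor bundles}\label{sec:prelim}

In this section, we recall standard facts on Clifford algebras and spin-c structures, see \cite{LM}. None of them involves the equations \eqref{eq:spinor}--\eqref{eq:diff}.

\subsection{The K\"ahler-Atiyah bundle}

Let $(p,q)$ be the signature of $g$. A strong orientation is a reduction of the orthonormal frame bundle to the identity component $\SO_o(p,q)$, and a strong spin-c structure is a lift of it to $\Spin^c_o(p,q)$. Let $\nu$ be the volume form and $\nu_\C:=i^{q+\lfloor d/2\rfloor}\nu$. On $k$-forms, $\pi=(-1)^k$ and $\tau=(-1)^{k(k-1)/2}$.

For even $d$, the bundle $\cK$ is $\wedge T^*_\C M$ with the Clifford product. For odd $d$, it is the quotient of that bundle of algebras by the relation $\nu_\C=\ell$, for a fixed sign $\ell$, and it is identified with the forms of degree less than $d/2$. The two products are denoted $\diamond$ and $\vee$ in \cite{GS26}. In both cases $\nabla$ is a derivation, and the typical fiber is $\mathrm{End}(\Sigma)$, where $\Sigma\cong\C^N$ is the irreducible Clifford module.

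The matrix trace is the function $\tr$ defined above. Indeed, $\cK$ is spanned by $1$ and by orthonormal monomials $e^I$ with $|I|$ even and positive, or odd and less than $d$. Such a monomial is traceless because it anticommutes with an invertible $e^j$: take $j\in I$ in the first case and $j\notin I$ in the second. Hence $\tr(xy)$ is a symmetric, non-degenerate and parallel bilinear form on $\cK$.

On scalars and on $\cL$, we let $\dagger$ be the identity in the bilinear case and complex conjugation in the Hermitian case. A non-degenerate pairing on a module, bilinear or anti-linear in its second entry respectively, is \emph{admissible} \cite{AC} if:
\begin{equation}\label{eq:admissible}
\pair{\chi,\xi}^\dagger=\sigma\pair{\xi,\chi},\qquad \pair{x\chi,\xi}=\pair{\chi,x^\dagger\xi}.
\end{equation}
Let $\pair{-,-}_0$ be the admissible pairing on $\Sigma$ fixed in the introduction. In the Hermitian case we allow either overall sign for it. Since $\dagger$ is the adjoint for this pairing, $(xy)^\dagger=y^\dagger x^\dagger$. By its explicit formula, $\dagger$ is parallel and $\tr(x^\dagger)=\tr(x)^\dagger$.

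\subsection{Paired spinor bundles}

All covariant derivatives are taken along a real vector field, which we omit from the notation.

\begin{definition}
A \emph{paired spinor bundle} is a rank $N$ bundle $S$ of unital left $\cK$-modules, with an admissible $\cL$-valued pairing and a connection $D$ such that:
\begin{equation}\label{eq:compatible}
D(x\chi)=(\nabla x)\chi+xD\chi,\qquad \nabla\pair{\chi,\xi}=\pair{D\chi,\xi}+\pair{\chi,D\xi}.
\end{equation}
\end{definition}

The spinor bundles that occur in \eqref{eq:spinor} are of this kind, with $D=\nabla^{g,A}$, because Clifford multiplication is equivariant and $[u,z]\in\Spin^c_o(p,q)$ multiplies $\pair{-,-}_0$ by $zz^\dagger$. The converse is the usual dictionary between Clifford modules and spin-c structures \cite{Plymen,FT}. We include the argument for completeness.

\begin{lemma}\label{lemma:dictionary}
Every paired spinor bundle is associated, together with its pairing, to a strong spin-c structure, and $D=\nabla^{g,A}$ for a connection $A$ on the characteristic line bundle. In the bilinear case, this line bundle with connection is $\cL$.
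\end{lemma}

\begin{proof}
A strongly oriented orthonormal frame $f$ at $m$ identifies $\cK_m$ with $\mathrm{End}(\Sigma)$, so there is a module isomorphism $T\colon\Sigma\to S_m$. By Schur's lemma, $T$ is unique up to a scalar and pulls the pairing back to $l\pair{-,-}_0$ for some non-zero $l\in\cL_m$. Let $Q$ be the set of pairs $(f,T)$ with $|l|=1$. The group $\Spin^c_o(p,q)$ acts freely and transitively on each $Q_m$ by $(f,T)[u,z]=(f\circ\mathrm{Ad}_u,\,zTu)$, and this multiplies $l$ by $zz^\dagger$.

By \eqref{eq:compatible}, parallel transport of $f$ and $T$ preserves $Q$ and transports $l$ in parallel. In particular, transport along the rays of a chart gives smooth local sections of $Q$. So $Q$ is a strong spin-c structure with associated bundle $S$, and $D$ comes from a connection on $Q$ that lifts the Levi-Civita connection. In the bilinear case, $(f,T)\mapsto l$ identifies the characteristic line bundle and its connection with $\cL$. In the Hermitian case $l$ is real, hence a constant sign.
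\end{proof}

The \emph{square} of $\eta\in S$ is the element $\alpha_\eta\in\cK\otimes\cL\cong\mathrm{End}(S)\otimes\cL$ defined by the first of the identities:
\begin{equation}\label{eq:square}
\alpha_\eta\chi=\pair{\chi,\eta}\,\eta\quad(\chi\in S),\qquad\quad \tr(x\alpha_\eta)=\pair{x\eta,\eta}\quad(x\in\cK).
\end{equation}
The second identity follows from the first. It also determines $\alpha_\eta$, since the trace form is non-degenerate.

\section{Parallel spinorial forms as spinors}\label{sec:forms}

In this section, we prove Theorem \ref{thm:main} and deduce Theorem \ref{thm:fixed} from its proof.

\subsection{The left ideal of a spinorial form}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) $\Rightarrow$ (b). This is the usual computation with bilinears. Let $\alpha=\alpha_\eta$. By \eqref{eq:square} we have $\frq\alpha=0$ and $\alpha\beta\alpha=\pair{\beta\eta,\eta}\alpha=\tr(\alpha\beta)\alpha$. For every $x$, equations \eqref{eq:admissible}--\eqref{eq:square} give:
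\begin{align*}
\tr(x\alpha^\dagger)&=\tr(x^\dagger\alpha)^\dagger=\pair{\eta,x\eta}^\dagger=\sigma\tr(x\alpha),\\
\tr(x\nabla\alpha)&=\pair{x\fra\eta,\eta}+\pair{x\eta,\fra\eta}=\tr\big(x(\fra\alpha+\alpha\fra^\dagger)\big),
\end{align*}
which are the two remaining equations.

(b) $\Rightarrow$ (c). The trace form is non-degenerate and $\alpha_m\neq0$.

(c) $\Rightarrow$ (a). Define:
\begin{equation}\label{eq:ideal}
S_\alpha:=\cK\alpha\subset\cK\otimes\cL,\qquad D\chi:=\nabla\chi-\chi\fra^\dagger,\qquad \pair{x\alpha,y\alpha}:=\tr(y^\dagger x\alpha).
\end{equation}
Equations \eqref{eq:diff} say that $D\alpha=\fra\alpha$ and $\frq\alpha=0$. The identity $\pair{x\alpha,\alpha}=\tr(x\alpha)$ says that the square of the section $\eta:=\alpha$ is $\alpha$. By Lemma \ref{lemma:dictionary}, it only remains to check that \eqref{eq:ideal} is a paired spinor bundle.

\emph{The module.} The connection $D$ on $\cK\otimes\cL$ satisfies the first equation in \eqref{eq:compatible}, since left and right multiplications commute. Hence:
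\[
D(x\alpha)=(\nabla x+x\fra)\alpha.
\]
Thus the bundle map $x\mapsto x\alpha$ intertwines two connections. It therefore has constant rank, and its image $S_\alpha$ is a subbundle preserved by $D$. To find the rank, trivialize $\cL_m$ and put $\epsilon:=\beta\alpha_m/\tr(\alpha_m\beta)$. By \eqref{eq:fierz} we have $\alpha_m\epsilon=\alpha_m$, so $\epsilon$ is an idempotent of trace one. Then $\epsilon$ and $\alpha_m=\alpha_m\epsilon$ are matrices of rank one, and $\dim\cK_m\alpha_m=N$.

\emph{The pairing.} By \eqref{eq:sym} we have $\tr(y^\dagger x\alpha)^\dagger=\sigma\tr(x^\dagger y\alpha)$. So the pairing depends only on $x\alpha$ and $y\alpha$, and it satisfies the first equation in \eqref{eq:admissible}. The second one is immediate. The pairing is non-degenerate because the trace form is. Finally, for local sections $\chi$ and $y\alpha$ of $S_\alpha$, cyclicity of the trace gives:
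\[
\nabla\tr(y^\dagger\chi)=\tr\big(y^\dagger(\nabla\chi-\chi\fra^\dagger)\big)+\tr\big((\nabla y+y\fra)^\dagger\chi\big)=\pair{D\chi,y\alpha}+\pair{\chi,D(y\alpha)}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:compare}
The statements of \cite{GS26} differ from ours only in the following details.
\begin{itemize}
\item They list the equation $\alpha\alpha=\tr(\alpha)\alpha$ separately. It is the case $\beta=1$ of (b).
\item Their Hermitian square is $\kappa\alpha_\eta$, for a constant $\kappa\in\U(1)$. Replacing $\alpha$ by $\bar\kappa\alpha$ turns their equations into ours. Changing the sign of the pairing amounts to changing the sign of $\kappa$.
\item For even $d$, a spinor has chirality $\mu$ if $(\nu_\C-\mu)\eta=0$. This is one more component of $\frq$. Since $\nu x=*(\pi\circ\tau)(x)$, it adds the equation $i^{q+\frac d2}*(\pi\circ\tau)(\alpha)=\mu\alpha$.
\item Their $\beta$ is $\cL$-valued, which makes no difference at a point. The inequality $\tr(\alpha\beta)\neq0$ is to be read pointwise, or as ``not identically zero'', and both readings lie between (b) and (c). A single $\cL$-valued $\beta$ for which it holds everywhere exists, by a partition of unity, exactly when $\cL^{\otimes2}$ is trivial, as in the Hermitian case.
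\end{itemize}
\end{remark}

\subsection{Prescribing the spinor bundle}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
(a) The argument with $\epsilon$ applies at every point, so $\alpha$ acts on $S$ with rank one. Its image defines a line subbundle $E\subset S$, and by \eqref{eq:sym} its kernel is $E^\perp$. For a local frame $\xi$ of $E$, the square $\alpha_\xi$ has the same image and kernel. Hence $\alpha=r\alpha_\xi$ for a nowhere vanishing smooth function $r=r^\dagger$. In the Hermitian case the sign of $r$ does not depend on $\xi$, so it is constant on $M$ and we may assume $r>0$. The roots of $\alpha$ are the elements $z\xi$ with $zz^\dagger=r$, and these form a principal $G$-bundle. Its class is represented by the signs relating local roots in the bilinear case, and it is $c_1(E)$ in the Hermitian case. These are the spinor classes of \cite{GS26}.

(b) Equation \eqref{eq:spinor} implies \eqref{eq:diff} by Theorem \ref{thm:main}. Conversely, assume \eqref{eq:diff}. By \eqref{eq:square}, the map $x\alpha\mapsto x\eta$ is a well-defined isomorphism $S_\alpha\to S$ of modules with pairings. It carries $D$ to a connection on $S$ for which $\eta$ solves \eqref{eq:spinor}. By \eqref{eq:compatible} and Schur's lemma, this connection is $\nabla^{g,A}+\theta$ for a scalar one-form $\theta$ with $\theta+\theta^\dagger=0$. In the bilinear case $\theta=0$. In the Hermitian case $\theta$ is imaginary, and $\nabla^{g,A}+\theta=\nabla^{g,A+2\theta}$.
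\end{proof}

\section{Stationary Brinkmann four-manifolds}\label{sec:brinkmann}

In this section, we prove Theorem \ref{thm:freedman}. We first recall the definitions of \cite[Section 7]{GS26}, in which $\U(1)$-connections are written as real forms. Fix $\mu\in\Z_2$, a complex number $\lambda_R+i\lambda_I\neq0$, and non-zero real numbers $\Lambda$ and $\fre$. Let $(X,h)$ be a connected, oriented and complete Riemannian surface, with area form $\nu_h$ and Hodge operator $*$, and let $P\to X$ be a principal $\U(1)$-bundle. A \emph{standard stationary configuration} on $\R^2\times X$, oriented by $\dd u\wedge\dd v\wedge\nu_h$, is a pair:
\[
g=H\,\dd u\otimes\dd u+\dd u\odot(\dd v+\omega)+h,\qquad A=\psi\,\dd u+\phi\,\dd v+a,
\]
where $H,\psi,\phi\in C^\infty(X)$, $\omega\in\Omega^1(X)$, and $a$ is a connection on $P$. The null Killing field $\partial_v$ is dual to the closed form $\dd u$, hence parallel. Let $F$ be the curvature of $A$. The configuration is \emph{quasi-supersymmetric} if:
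\begin{equation}\label{eq:quasi}
\iota_{\partial_v}F+\lambda_R\,\dd u=0,\qquad F\wedge\dd u+\mu\lambda_I*_g\dd u=0.
\end{equation}
With $(F\circ F)(w,w'):=g(\iota_wF,\iota_{w'}F)$, it is a \emph{solution} if:
\begin{equation}\label{eq:EM}
\Ric^g-\tfrac12s_g\,g=\Lambda g+\fre^2\big(F\circ F-\tfrac12|F|^2_g\,g\big),\qquad \dd*_gF=0.
\end{equation}
Set $b:=\mu\lambda_I$ and $B:=*\dd\omega$. A single formula for the codifferential gives both the Maxwell equation and the non-trivial part of the Ricci tensor.

\begin{lemma}\label{lemma:ricci}
Let $K_h$ be the Gauss curvature of $h$. For all $f,k\in C^\infty(X)$ we have:
\begin{gather}
\delta_g(\dd f\wedge\dd u+k\nu_h)=(\Delta_hf+kB)\,\dd u-*\dd k,\label{eq:codiff}\\
\Ric^g(\partial_v)=0,\qquad \Ric^g|_{TX\times TX}=K_h\,h,\qquad 2\,\Ric^g(\partial_u)=(\Delta_hH+B^2)\,\dd u-*\dd B.\notag
\end{gather}
\end{lemma}

\begin{proof}
Write $g=\dd u\odot\vartheta+h$ with $\vartheta:=\dd v+\omega+\frac12H\dd u$. For $\zeta\in T^*X$:
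\[
*_g\dd u=-\dd u\wedge\nu_h,\quad *_g\zeta=\dd u\wedge\vartheta\wedge*\zeta,\quad *_g(\dd u\wedge\zeta)=\dd u\wedge*\zeta,\quad *_g\nu_h=\dd u\wedge\vartheta.
\]
Hence $\dd*_g(\dd f\wedge\dd u+k\nu_h)=-(\Delta_hf+kB)\,\dd u\wedge\nu_h+\dd u\wedge\vartheta\wedge\dd k$. This is \eqref{eq:codiff}, since $\dd*_g=*_g\delta_g$ on two-forms.

The Killing field $\partial_u$ satisfies Bochner's identity $2\,\Ric^g(\partial_u)=\delta_g\dd(\partial_u^\flat)$. As $\dd(\partial_u^\flat)=\dd H\wedge\dd u+B\nu_h$, the last formula follows from \eqref{eq:codiff}. Since $\partial_v$ is parallel, the curvature tensor vanishes whenever one argument is $\partial_v$. So $\Ric^g(\partial_v)=0$, and the trace that defines $\Ric^g$ runs over $TX$ only. Also because $\partial_v$ is parallel, the second fundamental form of $\{(u,v)\}\times X$ is orthogonal to the null normal $\partial_v$, hence proportional to it. It therefore drops out of the Gauss equation, which gives the middle formula.
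\end{proof}

The next statement is the classification obtained in \cite[Section 7]{GS26}. Adding a constant to $\psi$ is a gauge transformation, and we do so freely.

\begin{prop}\label{prop:classification}
A standard stationary configuration is a quasi-supersymmetric solution if and only if $\lambda_R=0$, $\phi$ is constant, $F_a=b\nu_h$, $2\Lambda=-\fre^2b^2$, $(X,h)$ is the round sphere of radius $R=|\fre b|^{-1}$, and:
\[
\Delta_h\psi=2R^{-2}\psi,\qquad b\,\omega=*\dd\psi+\dd f,\qquad H=-\fre^2\psi^2-c
\]
for some $f\in C^\infty(S^2)$ and $c\in\R$. On this sphere, $F_a=b\nu_h$ means that $a$ is Yang-Mills and that $P$ has Chern number $2/(\fre^2b)$.
\end{prop}

\begin{proof}
We have $F=\dd\psi\wedge\dd u+\dd\phi\wedge\dd v+F_a$. So \eqref{eq:quasi} says that $\dd\phi=0$, $\lambda_R=0$ and $F_a=b\nu_h$. In particular $b\neq0$, and:
\[
F=\dd\psi\wedge\dd u+b\nu_h,\qquad |F|_g^2=b^2,\qquad F\circ F=|\dd\psi|_h^2\,\dd u\otimes\dd u+b\,\dd u\odot*\dd\psi+b^2h.
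\]
The trace-reversed Einstein equation is $\Ric^g=\fre^2F\circ F-(\Lambda+\frac12\fre^2b^2)g$. On $\partial_v$ it says that $2\Lambda=-\fre^2b^2$. By Lemma \ref{lemma:ricci}, the rest of \eqref{eq:EM} is then equivalent to:
\[
K_h=\fre^2b^2,\qquad \dd B=-2\fre^2b\,\dd\psi,\qquad \Delta_h\psi+bB=0,\qquad \Delta_hH+B^2=2\fre^2|\dd\psi|^2_h.
\]
As $X$ is complete and oriented, the first equation says that it is the round sphere of radius $R$. The second says that $B=-2\fre^2b\psi$, once a constant is added to $\psi$. Together with the third, this is equivalent to $\Delta_h\psi=2R^{-2}\psi$ and $\dd(b\,\omega-*\dd\psi)=0$, and closed one-forms on $S^2$ are exact. Now $B^2=2\fre^2\psi\Delta_h\psi$, so the fourth equation reads $\Delta_h(H+\fre^2\psi^2)=0$, that is, $H+\fre^2\psi^2$ is constant. Finally, $a$ is Yang-Mills if and only if $*F_a$ is constant, and $\frac1{2\pi}\int b\nu_h=2bR^2$.
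\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:freedman}]
In Proposition \ref{prop:classification}, set $\varphi:=\psi/b$ and take $v+f/b$ as the new coordinate $v$. This gives \eqref{eq:wave}. A solution of $\Delta_h\varphi=2R^{-2}\varphi$ on $S^2\subset\R^3$ is a linear function $\varphi(x)=n\cdot x$. Hence $Z:=(*\dd\varphi)^{\sharp_h}$ generates a group of rotations $\rho_t$ about $n$, and $|Z|_h^2=|n|^2-R^{-2}\varphi^2$. Consider the diffeomorphism:
\[
\Phi(u,v,x):=\big(u,\;v-\tfrac12(c+|n|^2)u,\;\rho_u(x)\big).
\]
Since $\Phi^*h=h+\dd u\odot*\dd\varphi+|Z|_h^2\,\dd u\otimes\dd u$, we obtain $\Phi^*(\dd u\odot\dd v+h)=g$. The product $\R^{1,1}\times S^2$ has complete factors, so it is geodesically complete. The level sets of Minkowski time are Cauchy hypersurfaces, so it is globally hyperbolic.
\end{proof}

\begin{remark}
We also have $\Phi^*(b\nu_h)=b\nu_h+b\,\dd u\wedge\iota_Z\nu_h=F$. So $\Phi$ removes the four parameters $(n,c)$ from the Maxwell field as well as from the metric.
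\end{remark}

\end{document}
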